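\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\h}{\bm{h}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title[Purely periodic rationals in quadratic Pisot bases]
{Purely periodic rational numbers in arbitrary quadratic Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
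For a Pisot number $\beta$, let $[0,\gamma(\beta))$ be the longest initial
subinterval of $[0,1)$ in which every rational number with denominator co-prime
to the norm of $\beta$ has a purely periodic $\beta$-expansion.
We determine all quadratic Pisot numbers with $\gamma(\beta)=1$ and all those
with $\gamma(\beta)=0$, and we prove a formula for $\gamma(\beta)$ conjectured
by Hejda and Steiner. When $\beta^2=a\beta+b$ and $b$ does not divide $a$, we
express $\gamma(\beta)$ by a single explicit series.
\end{abstract}

\maketitle

\section{Introduction and main results}

The R\'enyi expansion \cite{Ren} of $x\in[0,1)$ in a real base $\beta>1$ is the
sequence of digits $\lfloor\beta T^{n}x\rfloor$, $n\ge0$, where
$Tx=\beta x-\lfloor\beta x\rfloor$. If $\beta$ is a Pisot number, then every
rational number in $[0,1)$ has an eventually periodic expansion \cite{Sch}.
Pure periodicity is more delicate. It holds for all these rationals when
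$\beta^2=a\beta+1$ \cite{Sch}, and for all small ones when $\beta$ is a Pisot
unit with the finiteness property \cite{Aki}; see \cite{AFSS} for cubic units.
For a non-unit, it requires a denominator co-prime to the norm $N(\beta)$.
This leads to the following constant \cite{Aki,ABBS}.

\begin{definition}
For a Pisot number $\beta$, we let $\gamma(\beta)$ be the largest $r\in[0,1]$
such that every $p/q\in\Q\cap[0,r)$ with $\gcd(q,N(\beta))=1$ has a purely
periodic $\beta$-expansion.
\end{definition}

A quadratic Pisot number of positive norm has $\gamma(\beta)=0$ by
\cite[Proposition~5]{Aki}. We therefore assume throughout that $\beta>1$ and
\[
 \beta^2=a\beta+b,\qquad a\ge b\ge1,\qquad g=\gcd(a,b),
\]
with $a,b\in\Z$, and we write $\beta'$ for the Galois conjugate of $\beta$.

Purely periodic points are characterized by the natural extension of $T$
\cite{HI,IR,BS}. With this tool, Akiyama, Barat, Berth\'e and Siegel
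\cite{ABBS} computed $\gamma(\beta)$ for two quadratic non-units, and Minervino
and Steiner settled the co-prime case.

\begin{Theorem}[\cite{MS}]\label{thm:A}
If $g=1$, then
$\gamma(\beta)=\max\bigl\{0,1-\frac{(b-1)b\beta}{\beta^2-b^2}\bigr\}$, and this
is positive if and only if $a>b(b-1)$.
\end{Theorem}

Hejda and Steiner \cite{HS} approached the general case through $\beta$-adic
expansions. Let $\cA=\{0,1,\dots,b-1\}$. Each $x\in\Z[\beta]$ determines exactly
one word $\h(x)=u_0u_1\dotsm\in\cA^\omega$ with
$x\equiv\sum_{i<n}u_i\beta^i\pmod{\beta^n\Z[\beta]}$ for every $n$. Write
$P_{\bu}(X)=\sum_nu_nX^n$ and
\[
 \mu=\inf_{j\in\Z}P_{\h(j)}(\beta'),\qquad
 \nu=\sup_{j\in\Z}P_{\h(j-\beta)}(\beta').
\]

\begin{Theorem}[\cite{HS}]\label{thm:B}\leavevmode
\begin{enumerate}
\item If $\nu>\beta$ or $\mu<-1$, then $\gamma(\beta)=0$. If
$2\beta-a-1<\nu\le\beta$ and $\mu\ge\beta-a-1$, then $\gamma(\beta)=\beta-a$.
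Otherwise $\gamma(\beta)=1+\mu$. In particular,
$\gamma(\beta)\le\max\{0,1+\mu\}$.
\item If $a>\frac{1+\sqrt5}2b$ or $a=b$ or $g=1$, then
$\gamma(\beta)=\max\{0,1+\mu\}$.
\item Let $b\mid a$. Then $\gamma(\beta)=1$ if and only if $a\ge b^2$ or
$(a,b)\in\{(24,6),(30,6)\}$. Moreover, $\gamma(\beta)=0$ for $a=b\ge3$, and
$\gamma(\beta)=0.9148\dots$ for $a=b=2$.
\end{enumerate}
\end{Theorem}

They conjectured that (ii) needs no hypothesis. They also asked whether (iii)
lists all quadratic bases with $\gamma(\beta)=1$, which quadratic bases have
$\gamma(\beta)=0$, and what the prefixes of the words $\h(j)$ look like
\cite[\S5, Questions (A)--(C)]{HS}. We are not aware of later progress on these
questions, and we answer all of them. We begin with the conjecture.

\begin{theorem}\label{thm:1}
For all $a\ge b\ge1$, we have
$\gamma(\beta)=\max\bigl\{0,\,1+\inf_{j\in\Z}P_{\h(j)}(\beta')\bigr\}$.
\end{theorem}

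Unless $b$ divides $a$, the infimum can be removed altogether. Let $U_0=0$,
$U_1=1$, $U_{n+2}=aU_{n+1}+bU_n$, and put $G_n=\gcd(U_n,U_{n+1})$.

\begin{definition}\label{def:w}
The \emph{greedy word} $\bw=w_0w_1\dotsm$ is defined recursively: among the
digits $w_n\in\cA$ for which $G_{n+1}$ divides $\sum_{i\le n}w_iU_i$, take the
smallest if $n$ is even and the largest if $n$ is odd.
\end{definition}

Such digits always exist, by Proposition~\ref{prop:prefix}.

\begin{theorem}\label{thm:2}
If $b$ does not divide $a$, then
\[
 \gamma(\beta)=\max\Bigl\{0,\ 1+\sum_{n\ge0}w_n(\beta')^n\Bigr\}.
\]
\end{theorem}

For $g=1$ we have $\bw=(0\,(b{-}1))^\omega$, which gives the formula of
Theorem~\ref{thm:A}. Our third result classifies the two extreme values.

\begin{theorem}\label{thm:3}
Let $a\ge b\ge1$.
\begin{enumerate}
\item We have $\gamma(\beta)=1$ if and only if either $b\mid a$ and $a\ge b^2$,
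or $(a,b)\in\{(24,6),(30,6)\}$.
\item Suppose that $b\nmid a$, and let $v$ be the least non-negative integer
such that $\gcd(a^2+b,ab)$ divides $av+b-g$. Then $\gamma(\beta)=0$ if and only
if
\[
 a+v<b(b-g).
\]
\item Suppose that $a=cb$ with $c\in\Z$. Then $\gamma(\beta)=0$ if and only if
\[
 b>c^3+c,\qquad\text{or}\qquad b=c^3+c\ \text{ and }\ c\ge5.
\]
\end{enumerate}
\end{theorem}

The term $v$ cannot be omitted, see Example~\ref{ex}. The last part of
Question~(B) of \cite{HS} has the following answer.

\begin{corollary}\label{cor}
If $a<\frac{1+\sqrt5}2b$, then $\gamma(\beta)=0$, except for
$(a,b)\in\{(1,1),(2,2),(3,2)\}$.
\end{corollary}

Section~\ref{sec:prelim} collects properties of the numbers $G_n$.
In Section~\ref{sec:prefix}, we describe the prefixes of the words $\h(j)$ and
deduce Theorem~\ref{thm:3}(i). Section~\ref{sec:ndiv} treats the case $b\nmid a$
and contains the proofs of Theorems~\ref{thm:1}, \ref{thm:2} and
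\ref{thm:3}(ii). Theorem~\ref{thm:3}(iii) is proved in Section~\ref{sec:div},
and Section~\ref{sec:final} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and their values}
Put
\[
 \theta=-\beta'=\beta-a=\frac b\beta\in(0,1),\qquad B=\frac{b-1}{1-\theta^2}.
\]
For $\bu\in\cA^\omega$, let $\bar u_n=u_n$ if $n$ is even and
$\bar u_n=b-1-u_n$ if $n$ is odd. Then
\begin{equation}\label{eq:bar}
 P_{\bu}(\beta')=-\theta B+\sum_{n\ge0}\bar u_n\theta^n .
\end{equation}
As in \cite[\S3]{HS}, we often bound a tail by its extreme digits:
\begin{equation}\label{eq:tail}
 \sum_{i\ge n}u_i(\beta')^i\ge-\theta^nB\qquad\text{for odd $n$.}
\end{equation}

\subsection{The Lucas sequence}
We put $d_n=G_{n+1}/G_n$. The $p$-adic valuations of $U_n$ for $p\mid g$ were
determined by Ballot \cite{Bal}. The following elementary facts suffice here.

\begin{lemma}\label{lem:d}
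For all $n\ge0$, the following hold.
\begin{enumerate}
\item We have $d_n=\gcd(U_{n+1}/G_n,b)$; in particular $d_0=1$ and $d_1=g$.
Every prime factor of $G_n$ divides $g$.
\item If $d_n=b$, then $d_{n+1}=1$.
\item If $d_n=1$, then $d_{n+i}=d_i$ for all $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integers $r=U_n/G_n$ and $s=U_{n+1}/G_n$ are co-prime, so
$d_n=\gcd(s,as+br)=\gcd(s,b)$. As $G_0=1$, it follows that $G_n\mid b^n$. Since
$U_{n+1}\equiv a^n\pmod b$, each prime factor of $G_n$ also divides $a$. This
proves (i).

If $d_n=b$, then $b\mid s$ and $U_{n+2}/G_{n+1}=a(s/b)+r$. By (i), a prime
factor of $d_{n+1}$ divides this number as well as $a$ and $b$. It then divides
$r$ and $s$, which is impossible. This proves (ii).

For (iii), we use the identity
\[
 \frac1{G_n}\begin{pmatrix}U_{n+i}\\U_{n+i+1}\end{pmatrix}
 =\begin{pmatrix}s-ar&r\\br&s\end{pmatrix}
 \begin{pmatrix}U_i\\U_{i+1}\end{pmatrix},
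\]
which holds for $i=0,1$ and hence for all $i$. If $d_n=1$, then the determinant
$s^2-ars-br^2$ is co-prime to $g$, and so to $G_{n+i}$. Therefore
$G_{n+i}/G_n=G_i$ for all $i$.
\end{proof}

\begin{lemma}\label{lem:E}
The numbers $E_n=\sum_{i\ge0}(d_{n+i}-1)\theta^i$ satisfy $E_n\le B$. If
$d_n\ne b$, then $B-E_n\ge\frac{b-1}{1+\theta}-\frac b2+1$.
\end{lemma}

\begin{proof}
Let $E=\sup_nE_n<\infty$. If $d_n=b$, then $E_n\le b-1+\theta^2E$ by
Lemma~\ref{lem:d}(ii). Otherwise $d_n\le b/2$, and $E_n\le b/2-1+\theta E$.
Hence $E\le\max\{B,\frac{b/2-1}{1-\theta}\}=B$. The second claim follows from
$E_n\le b/2-1+\theta B$.
\end{proof}

\section{Prefixes of beta-adic expansions of integers}\label{sec:prefix}

We call a finite word \emph{admissible} if it is a prefix of $\h(j)$ for some
$j\in\Z$. The next proposition answers Question~(C) of \cite{HS}.

\begin{proposition}\label{prop:prefix}
A word $u_0\dotsm u_{n-1}\in\cA^n$ is admissible if and only if
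\[
 \sum_{i<n}u_iU_i\equiv0\pmod{G_n}.
\]
In this case, the digits $u_n\in\cA$ for which $u_0\dotsm u_n$ is admissible
form exactly one residue class modulo $d_n$. In particular, there are $b^n/G_n$
admissible words of length $n$.
\end{proposition}

\begin{proof}
Let $\lambda(p+q\beta)=q$ for $p,q\in\Q$. Then $\lambda(\beta^i)=U_i$, hence
$\lambda(\beta^n\Z[\beta])=G_n\Z$, and the kernel of $\lambda$ on $\Z[\beta]$ is
$\Z$. The word is admissible if and only if $\sum_{i<n}u_i\beta^i$ lies in
$\Z+\beta^n\Z[\beta]$, which is the set of $x\in\Z[\beta]$ with
$G_n\mid\lambda(x)$. This gives the first claim.

With $S=\sum_{i<n}u_iU_i$, the condition on $u_n$ is
$S/G_n+u_nU_n/G_n\equiv0\pmod{d_n}$. Here $U_n/G_n$ is co-prime to
$U_{n+1}/G_n$, hence to $d_n$, and $d_n$ divides $b$.
\end{proof}

Let $\cL$ be the set of infinite words all of whose prefixes are admissible. It
is the closure of $\h(\Z)$ in the compact space $\cA^\omega$, so
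\[
 \mu=\min_{\bu\in\cL}P_{\bu}(\beta').
\]
The greedy word lies in $\cL$ and satisfies $\bar w_n\le d_n-1$.
Lemma~\ref{lem:E} thus gives, for odd $n$,
\begin{equation}\label{eq:wtail}
 P_{\bw}(\beta')\le\sum_{i<n}w_i(\beta')^i-\theta^n(B-E_n)
 \le\sum_{i<n}w_i(\beta')^i .
\end{equation}
Since $U_0=0$, $G_2=g$ and $G_3=\gcd(a^2+b,ab)$, we have $w_0=0$, $w_1=b-g$ and
$w_2=v$, where $v$ is defined as in Theorem~\ref{thm:3}(ii). From \eqref{eq:bar}
and $E_2\le B$ we obtain
\begin{equation}\label{eq:neg}
 P_{\bw}(\beta')\le-\theta B+(g-1)\theta+\theta^2B
 =-\theta\Bigl(\frac{b-1}{1+\theta}-g+1\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}(i)]
If $b\nmid a$, then $g\le b/2$, so the right-hand side of \eqref{eq:neg} is
negative. Hence $\mu<0$, and $\gamma(\beta)<1$ by Theorem~\ref{thm:B}(i). The
case $b\mid a$ is Theorem~\ref{thm:B}(iii).
\end{proof}

\section{The case $b$ does not divide $a$}\label{sec:ndiv}

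The co-prime case being known, we assume in the lemmas and propositions of this
section that $1<g<b$. We put
\[
 e=\frac bg\ge2,\qquad f=\gcd(e,g),\qquad d=d_2,\qquad
 \Delta=b(b-g)-a,\qquad t=\frac\Delta g .
\]
Then $t=b(e-1)-a/g$ is an integer co-prime to $e$; in particular
$t\notin\{0,e\}$. We have $0\le v<d\le b$, and the inequality in
Theorem~\ref{thm:3}(ii) reads $v<\Delta$. Using $\beta^2=a\beta+b$ and
$\beta\theta=b$, we find
\begin{equation}\label{eq:Phi}
 \beta^2\bigl(1-(b-g)\theta+v\theta^2\bigr)=b^2v+b-\Delta\beta .
\end{equation}
The size of this quantity alone does not decide whether $\mu<-1$. We first show
that congruences exclude almost all borderline values of $v$.

\begin{lemma}\label{lem:cong}
We have $f\mid d$ and $d\mid f^2$. With $y=\Delta-v$, the number $d$ divides
each of
\[
 gt^2+e,\qquad tv-e+1,\qquad ty+2e-1,\qquad gt+ey .
\]
\end{lemma}

\begin{proof}
Let $a_0=a/g\equiv-t\pmod b$. As $d=G_3/g=\gcd(ga_0^2+e,a_0b)$ divides $b$, we
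have $d=\gcd(gt^2+e,b)$. Write $e=fe_1$ and $g=fg_1$. The number $g_1t^2+e_1$ is
co-prime to $e_1g_1$, whence $d=f\gcd(g_1t^2+e_1,f)$. In particular
$d\mid e^2$, and $t$ is invertible modulo $d$.

The definition of $v$ gives $d\mid a_0v+e-1$, that is, $tv\equiv e-1\pmod d$.
Then $ty=gt^2-tv\equiv1-2e$ and $t(gt+ey)\equiv-2e^2\equiv0\pmod d$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $1\le t<e$ and $v\le\Delta$, and let $R=(e-1)gt-ev$. Then
$v<\Delta$. Moreover, either $R>t$, or $t=1$, $e=g$ and $v=g-1$.
\end{lemma}

\begin{proof}
If $f=1$, then $v=0$ and $R=(e-1)gt>t$. Let $f\ge2$. Since $f\nmid2e-1$,
Lemma~\ref{lem:cong} shows that $y\ne0$, so $y\ge1$. Note that
\[
 R=ey-gt=(e-1)y-v
\]
is a multiple of $f$. We distinguish three cases.

Let $R=0$. Then $v=(e-1)y$. As $tv\equiv e-1\pmod d$ and $e-1$ is co-prime to
$d$, we get $d\mid ty-1$. But $0\le ty-1<(e-1)y=v<d$, so $t=y=1$. This gives
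$e=g$ and $v=g-1$.

Let $R\ne0$ and $gt>d$. Then $gt\ge d+f$, so $y\ge f+1$ and
\[
 R\ge(e-1)(f+1)-(f^2-1)=(f+1)(e-f)\ge0 .
\]
If $e=f$, then $R\ge f=e$ because $R$ is a non-zero multiple of $f$. If
$e\ge2f$, then $R\ge(f+1)e/2\ge e$. In both cases $R>t$.

Let $R\ne0$ and $gt\le d$. Then $t\le f^2/g\le f$, and $t\ne f$ since $t$ is
co-prime to $e$. If $R>0$, we conclude that $R\ge f>t$. Suppose that $R<0$. Then
$0<gt+ey<2d$, so $d=gt+ey$. In particular $ey<b$, that is, $y<g$. From
$d\mid ty+2e-1$ we get $ty+2e-1\ge gt+ey$, which forces $y=1$. Now $d=gt+e$
divides $gt^2+e$, hence $gt(t-1)$, hence $g(t-1)<d$. Thus $t=1$, and $d=g+e$
divides $ty+2e-1=2e$. This is impossible, because $R<0$ means $g>e$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $v<\Delta$, then $P_{\bw}(\beta')<-1$.
\end{proposition}

\begin{proof}
Here $t\ge1$. By \eqref{eq:wtail}, \eqref{eq:Phi} and $\beta>a$,
\begin{equation}\label{eq:upper}
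 \beta^2\bigl(1+P_{\bw}(\beta')\bigr)<b-(a\Delta-b^2v)-b^2\theta(B-E_3).
\end{equation}
As $E_3\le B$, it is sufficient that $a\Delta-b^2v\ge b$. With $R$ as in
Lemma~\ref{lem:gap}, we have $a\Delta-b^2v=g^2(eR-t^2)$.

\emph{Case $t<e$, $R>t$.} Then $g^2(eR-t^2)>g^2e>b$.

\emph{Case $t<e$, $R\le t$.} By Lemma~\ref{lem:gap}, $t=1$, $b=g^2$ and $R=0$.
Hence $a=g^4-g^3-g$ and $a\Delta-b^2v=-b$. By \eqref{eq:upper}, it is sufficient
that $b\theta(B-E_3)\ge2$. If $d_3=b$, then $g^4$ divides $bG_3=G_4$, hence
$U_4=a(a^2+2b)$. As $a/g\equiv-1\pmod g$, this implies $g\mid3$. So for $g\ge4$
we have $d_3\ne b$, and also $\theta<1/2$ and $b\theta=b^2/\beta>1$.
Lemma~\ref{lem:E} then yields $B-E_3\ge\frac b6+\frac13\ge3$, as required. For
$g=2,3$, we compute:
\[
\begin{array}{c|c|c|c|c|c}
(a,b)&U_2,U_3,U_4&G_2,\dots,G_5&w_0\dotsm w_4&\theta&
 \sum_{i<5}w_i(\beta')^i\\\hline
(6,4)&6,40,264&2,8,8,16&02130&0.60555\dots&-1.510\dots\\
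(51,9)&51,2610,133569&3,9,81,81&06230&0.17586\dots&-1.009\dots
\end{array}
\]
In both cases \eqref{eq:wtail} gives the claim.

\emph{Case $t>e$, $d<b$.} Both $a$ and $\Delta$ are at least $b+g$, and their
sum is $b(b-g)$. This excludes $b=4$, so $b\ge6$, and
\[
 a\Delta\ge(b+g)\bigl(b(b-g)-b-g\bigr)=b(b^2-g^2)-(b+g)^2
 \ge\tfrac34b^3-\tfrac94b^2 .
\]
Since $v\le b/2-1$, we get $a\Delta-b^2v-b\ge\frac b4(b^2-5b-4)>0$.

\emph{Case $t>e$, $d=b$.} Again $b\ge6$. From $d\mid f^2$ we get $e=g\ge3$.
Lemma~\ref{lem:cong} gives $g\mid t^2+1$, so $t\ne g+1$ and $\Delta-b\ge2g$. By
\eqref{eq:neg},
\begin{align*}
 \beta^2(1+\theta)\bigl(1+P_{\bw}(\beta')\bigr)
 &\le\beta^2\bigl(1-(b-g-1)\theta+(g-1)\theta^2\bigr)\\
 &=b+(g-1)b^2-(\Delta-b)\beta .
\end{align*}
The numbers $a$ and $\Delta-b$ are at least $2g$ and have sum $b(b-g-1)$. Hence
\[
 (\Delta-b)\beta>2g\bigl(b(b-g-1)-2g\bigr)=b\bigl(2g(b-g-1)-4\bigr),
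\]
and the expression above is less than $-b(g^3-g^2-2g-5)<0$.
\end{proof}

We turn to the opposite inequality, which makes $\theta$ small.

\begin{lemma}\label{lem:small}
Suppose that $v\ge\Delta$. Then either $t<0$, or $1\le t<e$, $v>\Delta$ and
$e,g\ge3$. Moreover, $a>2b$ and
\begin{align}
 (b-1)\theta&<\frac e{e-1},&\theta&<\frac3{10},&\theta B&<1.65
 &&\text{if $e\ge3$,}\label{eq:e3}\\
 &&\theta&<\frac2{2g+1},&\theta B&<\frac{2(2g+1)}{2g+3}
 &&\text{if $e=2$.}\label{eq:e2}
\end{align}
\end{lemma}

\begin{proof}
Let $t\ge1$. From $gt\le v<b$ we get $t<e$, and then $v>\Delta$ by
Lemma~\ref{lem:gap}. Thus $2\le gt<v<d\le f^2$. If $f=2$, then $g=2$, $t=1$,
$v=3$ and $d=4$, and Lemma~\ref{lem:cong} says that $4$ divides both $e+2$ and
$4-e$, which is absurd. Hence $f\ge3$, and so $e,g\ge3$.

In both alternatives $\Delta\le b-g$, that is, $a\ge(b-1)(b-g)$. If $e\ge3$,
then $b\ge6$, so $a>2b$, and \eqref{eq:e3} follows from $\theta<b/a$ and
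$1.5/0.91<1.65$. If $e=2$, then $t<0$, so $a\ge2g^2+g>2b$, and \eqref{eq:e2}
follows in the same way.
\end{proof}

\begin{proposition}\label{prop:pos}
If $v\ge\Delta$, then $\mu>-1$.
\end{proposition}

\begin{proof}
Let $\bu\in\cL$. Then $g\mid u_1$, and $u_1=b-g$ implies $u_2\ge v$.

\emph{Case $t\ge1$.} Here $e,g\ge3$, and $v\theta<3/2<g$ by \eqref{eq:e3}.
Whether $u_1=b-g$ or $u_1\le b-2g$, the bound \eqref{eq:tail} therefore gives
$P_{\bu}(\beta')\ge-(b-g)\theta+v\theta^2-\theta^3B$. We use \eqref{eq:Phi}
together with $v\ge\Delta+1$, $\Delta\ge g$ and $\beta<b(b-g)$:
\[
 \beta^2\bigl(1+P_{\bu}(\beta')\bigr)
 >b^2+\Delta(b^2-\beta)-b^2\theta B
 >b^2\Bigl(1+\frac ge-\theta B\Bigr).
\]
By \eqref{eq:e3}, $(b-1)\theta<1+\frac3{2e}$ and
$\theta^2<\theta<\frac3{6e-2}\le\frac3{2e+6}$. Consequently
$\theta B<1+\frac3e\le1+\frac ge$, and $P_{\bu}(\beta')>-1$.

\emph{Case $t<0$, $e\ge3$.} We have
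$P_{\bu}(\beta')\ge-(b-g)\theta-\theta^3B$, $\Delta\le-g$ and $\beta>b(b-g)$.
Hence
\[
 \beta^2\bigl(1+P_{\bu}(\beta')\bigr)\ge b-\Delta\beta-b^2\theta B
 >gb(b-g)-\frac{b^2(b-1)(b-g)}{(b-g)^2-1},
\]
where we used $\theta<1/(b-g)$. The right-hand side is non-negative if and only
if $g^2(e-1)^2-e^2g+e-1\ge0$. This polynomial increases with $g$ for $g\ge2$,
and at $g=2$ it equals $(2e-1)(e-3)\ge0$.

\emph{Case $t<0$, $e=2$.} Now $-P_{\bu}(\beta')\le g\theta+\theta^3B$. For
$g\ge3$, this is less than $\frac{2g}{2g+1}+\frac8{(2g+1)(2g+3)}<1$ by
\eqref{eq:e2}. For $g=2$, we have $a\ge10$ and $\theta\le\sqrt{29}-5<0.386$, so
it is less than $0.98$.
\end{proof}

\begin{proposition}\label{prop:greedy}
If $v\ge\Delta$, then $\mu=P_{\bw}(\beta')$.
\end{proposition}

\begin{proof}
Let $\bu\in\cL$ differ from $\bw$ for the first time at position $n$. Then
$\bar u_n\ge\bar w_n+d_n$ by Proposition~\ref{prop:prefix}, and \eqref{eq:bar}
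gives
\[
 P_{\bu}(\beta')-P_{\bw}(\beta')\ge\theta^n(d_n-\theta E_{n+1}).
\]
If $d_n\ge2$, this is positive, because $\theta E_{n+1}\le\theta B<2$ by
Lemma~\ref{lem:small}. If $d_n=1$, then $E_{n+1}=E_1$ by
Lemma~\ref{lem:d}(iii), and it remains to show that $\theta E_1<1$.

We have $\theta E_1\le(g-1)\theta+\theta^2B$. For $e\ge3$, this is less than
$\frac32\cdot\frac{g-1}{b-1}+0.3\cdot1.65<1$. For $e=g=2$, it is less than
$\frac25(1+\frac{10}7)<1$. For $e=2$ and $g\ge3$, we have $d_2\le f^2\le4$ and
$\theta<\frac2{2g+1}\le\frac27$, whence
\[
 \theta E_1\le(g-1)\theta+3\theta^2+\theta^3B<1-\tfrac32\theta+5\theta^2<1 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:2} and \ref{thm:3}(ii)]
If $b\mid a$, then $a=b$ or $a\ge2b$, so Theorem~\ref{thm:1} holds by
Theorem~\ref{thm:B}(ii). Let $b\nmid a$.

If $g=1$, then all $G_n$ equal $1$, so $v=0$ and
$\mu=P_{\bw}(\beta')=-\theta B=-\frac{(b-1)b\beta}{\beta^2-b^2}$. As
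$a\ne b(b-1)$, all three statements follow from Theorem~\ref{thm:A}.

Let $g>1$. If $v<\Delta$, then $\mu\le P_{\bw}(\beta')<-1$ by
Proposition~\ref{prop:zero}, and $\gamma(\beta)=0$ by Theorem~\ref{thm:B}(i). If
$v\ge\Delta$, then $a>2b$, so Theorem~\ref{thm:B}(ii) applies.
Propositions~\ref{prop:pos} and \ref{prop:greedy} then give
$\gamma(\beta)=1+\mu=1+P_{\bw}(\beta')>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $b\mid a$, then $a=b$, and Theorem~\ref{thm:B}(iii) applies. Otherwise
$a+v<3b$, so $\gamma(\beta)=0$ whenever $b-g\ge3$. The remaining pairs are
$(3,2)$, $(4,3)$ and $(6,4)$, with $v=0,0,1$ respectively. Only the first one
violates $a+v<b(b-g)$.
\end{proof}

\begin{example}\label{ex}
For $(a,b)=(10,4)$, we find $\bw=023313021\dotsm$ and
$\gamma(\beta)\approx0.497$.

For $b=25$ and $g=5$, we have $b(b-g)=500$. If $a=490$, then $v=2$ and
$\gamma(\beta)=0$. If $a=485$, then $v=18$ and $\gamma(\beta)>0$. Thus
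$\gamma(\beta)$ is not monotone in $a$, even when $b$ and $g$ are fixed.
\end{example}

\section{The case $b$ divides $a$}\label{sec:div}

We now prove Theorem~\ref{thm:3}(iii). Let $a=cb$. Theorem~\ref{thm:B}(iii)
covers the cases $c=1$ and $b<c$, so we assume that $b\ge c\ge2$. By
Theorem~\ref{thm:1}, we have to decide whether $\mu\le-1$. The equation of
$\beta'$ gives
\[
 \rho:=c\theta=1-\theta^2/b<1 .
\]

\begin{lemma}\label{lem:digits}
The digits at even positions of a word $\bu\in\cL$ can be chosen freely, and
they determine the other digits. We have $u_1=0$ and $u_3\equiv-cu_2\pmod b$.
If $u_2=1$, then $u_3=b-c$ and
\[
 u_5\equiv c^3-1-2cu_4\pmod b .
\]
If moreover $u_4=0$ and $b=c^3+c$, then $u_5=c^3-1$ and
\[
 u_7\equiv2c^2-3c-3cu_6\pmod b .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:d}, the sequence $(d_n)$ is $1,b,1,b,\dots$, so
$G_{2k}=G_{2k+1}=b^k$. The recurrence yields $U_2=cb$,
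\[
 U_3=b(1+c^2b),\qquad U_4=b^2(2c+c^3b),\qquad U_5=b^2(1+3c^2b+c^4b^2),
\]
and $U_6\equiv3cb^3$, $U_7\equiv b^3\pmod{b^4}$. Therefore
\begin{align*}
 U_2+(b-c)U_3&=b^2(1-c^3+c^2b),\\
 U_2+(b-c)U_3+(c^3-1)U_5&\equiv b^3(3c^5-2c^2)\pmod{b^4}.
\end{align*}
All claims now follow from Proposition~\ref{prop:prefix}, since
$c^5\equiv c\pmod{c^3+c}$.
\end{proof}

An admissible word can thus be continued with zeros at all later even positions,
and this does not increase its value at $\beta'$. So $\mu$ is at most the value
of any admissible word. The decisive word is
$0\,0\,1\,(b{-}c)\,0\,(c^3{-}1)$, which is admissible for $b\ge c^3$; its prefix
of length four was used in \cite[\S4]{HS} for $c=1$. We denote its value by
$-Q$, so that $Q=-\theta^2+(b-c)\theta^3+(c^3-1)\theta^5$ and
\begin{equation}\label{eq:Q}
 1-Q=(1-\rho^3)(1+\theta^2)+\theta^5-(b-c^3-c)\theta^3 .
\end{equation}
Note that $3\rho\,\theta^2/b<1-\rho^3<3\theta^2/b$ and
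$\theta^2(c^2+1)<1+\theta^2<(c^2+1)/c^2$. Inserting these bounds in
\eqref{eq:Q}, we obtain
\begin{equation}\label{eq:Q2}
 4\theta^5<1-Q<4\theta^5/\rho^3\qquad\text{if $b=c^3+c$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}(iii), case $b>c^3+c$]
By \eqref{eq:Q},
\[
 \frac c{\theta^2}(1-Q)<\frac{3(c^2+1)}{cb}+\frac1{c^2}-\rho .
\]
The first two terms add up to at most $41/44$ if $c=2$, and to less than
$4/c^2\le4/9$ if $c\ge3$. As $\rho>43/44$, we get $\mu\le-Q<-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(iii), case $b=c^3+c$, $c\ge5$]
We extend the word above by $u_6=\lfloor2c/3\rfloor$ and
$u_7=b+2c^2-3c-3cu_6\in\{b-3c,b-2c,b-c\}$. The result is admissible by
Lemma~\ref{lem:digits}, so \eqref{eq:Q2} gives
\[
 1+\mu<\frac{4\theta^5}{\rho^3}+u_6\theta^6-u_7\theta^7
 <\frac{\theta^7}{\rho^5}\bigl(4c^2+cu_6-\rho^5u_7\bigr).
\]
Here $\rho>1-1/3250$, so $\rho^5>0.99$. For $c=5$, we have $4c^2+cu_6=115$ and
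$u_7=120$. For $c\ge6$, we have
$4c^2+cu_6\le\frac{14}3c^2<0.99(c^3-2c)\le0.99\,u_7$. In both cases $\mu<-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}(iii), remaining cases]
We have $b<c^3+c$, or $b=c^3+c$ and $c\le4$. Let $\bu\in\cL$ and
$M=-P_{\bu}(\beta')$. We show that $M<1$, using \eqref{eq:tail}, $\theta<1/c$
and $B<(b-1)c^2/(c^2-1)$.

If $u_2=0$, then $u_3=0$ and $M\le\theta^5B<\frac{c^2+1}{c^2(c^2-1)}<1$. If
$u_2\ge2$, then
\[
 M\le\theta^2(\theta B-2)<\frac1{c^2}\Bigl(\frac{c^4+c^2-c}{c^2-1}-2\Bigr)
 =1-\frac{c-2}{c^2(c^2-1)}\le1 .
\]
If $u_2=1$ and $b\le c^3+c-1$, then
\[
 M\le\theta^2\bigl(-1+(b-c)\theta+\theta^3B\bigr)
 <\frac1{c^2}\Bigl(c^2-\frac1c+\frac2{c(c+1)}\Bigr)<1 .
\]

It remains to treat $u_2=1$, $b=c^3+c$ and $c\in\{2,3,4\}$. By \eqref{eq:Q2}, it
is sufficient to show that $M\le Q+4c^2\theta^7$. For $u_4=0$, we have
$u_5=c^3-1$. For $u_4\ge1$, we have $-u_4+u_5\theta\le-1+(b-1)\theta
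<(c^3-1)\theta$. Hence $M\le Q+\theta^7B$. This settles $c=2$, where $B<12$, and
$c=3$, where $B<33$.

Let finally $c=4$, so that $b=68$, $B<72$ and $4c^2=64$. If $u_4=1$, then
$u_5=55$. Thus $-u_4+u_5\theta<63\theta-1$ for all $u_4\ge1$, and then
\[
 M<Q-\theta^4+\theta^7B<Q+(B-64)\theta^7<Q+8\theta^7 .
\]
If $u_4=0$, then $u_7\equiv20-12u_6\pmod{68}$. So $u_7\le20$ for $u_6\le1$, and
$u_7-u_6/\theta\le59$ for every $u_6$. We conclude that
$M\le Q+(59+\theta^2B)\theta^7<Q+63.5\,\theta^7$.
\end{proof}

\section{The values between $0$ and $1$}\label{sec:final}

The closed form in Theorem~\ref{thm:A} comes from the periodicity of $\bw$. In
the other cases with $b\nmid a$ and $\gamma(\beta)>0$, the series in
Theorem~\ref{thm:2} cannot be summed in this way.

\begin{proposition}
If $1<g<b$ and $\gamma(\beta)>0$, then $\bw$ is not eventually periodic.
\end{proposition}

\begin{proof}
Suppose that $w_i=z_i$ for all large $i$, where $(z_i)_{i\in\Z}\in\cA^\Z$ has
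period $\ell$. Then $P_{\bw}$ is a rational function over $\Q$. Putting $w_i=0$
for $i<0$, its value at $\beta$ is
\[
 x=\sum_{i\in\Z}(w_i-z_i)\beta^i\in\Q(\beta),
\]
and $x'=P_{\bw}(\beta')\in(-1,0)$. There is a fixed $\xi\in\Q(\beta)$ with
$x=\sum_{i<n}w_i\beta^i+\beta^n\xi$ for all large multiples $n$ of $\ell$.
Choose an integer $q\ge1$ with $q\xi\in\Z[\beta]$. With $\lambda$ as in the
proof of Proposition~\ref{prop:prefix}, we get $q\lambda(x)\in G_n\Z$. Since
$\beta^2\in g\Z[\beta]$, we have $G_n\to\infty$. Hence $\lambda(x)=0$, and
$x=x'\in(-1,0)$.

Let $k$ be the largest index with $w_k\ne z_k$. If $k\ge1$, then
$|x|\ge\beta\bigl(1-\frac{b-1}{\beta-1}\bigr)>\beta-b>1$. If $k=0$, then
$x\le-1$, because $w_i=0$ for $i\le0$. Thus $k<0$ and
$|x|\le\frac{b-1}{\beta-1}<\theta$. On the other hand, $\theta<1/2$ by
Lemma~\ref{lem:small}, and \eqref{eq:neg} gives
$|x|\ge\frac{g+1}3\theta\ge\theta$, a contradiction.
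\end{proof}

Two questions on quadratic bases are left open, as is the cubic case raised in
\cite[\S5, Question (D)]{HS}.
\begin{enumerate}
\renewcommand{\theenumi}{\Alph{enumi}}
\item If $b\mid a$, then $\bw=0^\omega$, so the formula of Theorem~\ref{thm:2}
holds only when $\gamma(\beta)=1$. For $b\mid a$ and $0<\gamma(\beta)<1$, the
value is computed by the search algorithm of \cite[\S4]{HS}. Is there a direct
rule for the minimizing word?
\item Is $\gamma(\beta)\notin\Q(\beta)$ whenever $g>1$ and $0<\gamma(\beta)<1$?
The proposition above does not imply this.
\end{enumerate}

\end{document}
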